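\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vM}{\mathbf{M}}
\newcommand{\vI}{\mathbf{I}}
\newcommand{\eqdef}{\triangleq}

\title{Perfect Burst-Correcting Codes Exist for Every Burst Length over Every Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nontrivial perfect codes over $\F_q$ that correct a single burst of length $b\geq 2$ were known only for $b=2$ and $q\in\{2,3\}$, and Etzion recently conjectured that there are no other linear ones. We prove that perfect linear $b$-burst-correcting codes exist for every $b$, every prime power $q$, and every redundancy above a threshold which is polynomial in $b$ and $q$. Moreover, every linear burst-correcting code is a shortened perfect code. This determines the exact optimal redundancy of all sufficiently long linear burst-correcting codes. We also attain the Abramson bound for cyclic bursts, and obtain perfect lattice codes for non-cyclic limited-magnitude bursts of any length.
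\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{defect} in a storage medium, or a short disturbance of a channel, usually corrupts several neighboring symbols. An error vector whose support lies within $b$ consecutive positions is called a \emph{$b$-burst}. A code is \emph{$b$-burst-correcting} if its translates by the $b$-bursts are pairwise disjoint, and it is \emph{perfect} if they also cover the space. For $b=1$, the Hamming codes are perfect over every finite field. This paper asks whether they have a counterpart for longer bursts.

The set $\mathcal{B}_q(n,b)$ of $b$-bursts in $\F_q^n$, $n\geq b$, including the zero vector, has size
\begin{equation}\label{eq:ball}
|\mathcal{B}_q(n,b)|=q^{b-1}\bigl((q-1)(n-b+1)+1\bigr).
\end{equation}
Hence a linear $b$-burst-correcting code with redundancy $r$ satisfies
\begin{equation}\label{eq:perfect}
n\leq \frac{q^{r-b+1}-1}{q-1}+b-1,
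\end{equation}
with equality exactly when it is perfect. If it also corrects \emph{cyclic bursts}, which may wrap around the end of the word, and $n\geq 2b-1$, then it obeys the Abramson bound
\begin{equation}\label{eq:abramson}
n\leq \frac{q^{r-b+1}-1}{q-1}.
\end{equation}

The subject goes back to Abramson~\cite{Abr}, Fire~\cite{Fire}, and Reiger~\cite{Rei}. Fire codes have redundancy about $\log_q n+2b$, whereas \eqref{eq:perfect} requires only about $\log_q n+b$. Cyclic codes attaining \eqref{eq:abramson} were found for small $b$ in~\cite{Abr,ES}. Abdel-Ghaffar et al.~\cite{AMOT} used character sums to show that there are infinitely many binary ones for each $b$, and Abdel-Ghaffar~\cite{Abd} extended this to $\F_q$ under a necessary condition on $q$ and $b$. For $b\geq2$ these codes are not perfect.

Much less is known about equality in \eqref{eq:perfect} for $n>b\geq 2$. Etzion constructed perfect $2$-burst-correcting codes for all $r\geq5$, first binary~\cite{Etz01} and recently ternary~\cite{Etz26}. After a computer search found no examples with other parameters, he conjectured that a perfect linear $b$-burst-correcting code with $1<b<n$ must have $b=2$ and $q\in\{2,3\}$ \cite[Conjecture~1]{Etz26}. The question also arises for burst-covering codes~\cite{HS}.

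Wei and Schwartz~\cite{WS}, whose paper is our starting point, studied perfect codes in $\Z^n$ for bursts with entries in $[-k_-,k_+]$. They constructed infinite families with $b\leq 3$ and $k_+=1$, and asked about longer bursts and larger magnitudes. For non-cyclic bursts their infinite family has $(b,k_+,k_-)=(2,1,0)$. For cyclic bursts, Yuan et al.~\cite{YCFG} later obtained infinite families for all $b$ when $k_++k_-\leq4$.

We show that Etzion's conjecture fails for every pair $(q,b)$ that it excludes. There is an absolute constant $\kappa$ such that the following hold for all prime powers $q$ and all $b\geq2$.
\begin{enumerate}
\item For every $r\geq\kappa q^7b^{10}$, there is a perfect linear $b$-burst-correcting code over $\F_q$ with redundancy $r$. Furthermore, every linear $b$-burst-correcting code is a shortening of a perfect one (Theorem~\ref{th:main}).
\item For the same values of $r$, there is a linear code which corrects a cyclic $b$-burst and attains \eqref{eq:abramson} (Theorem~\ref{th:cyclic}).
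\item If $\log_q n\geq\kappa q^7b^{10}$, the least redundancy of a linear $b$-burst-correcting code of length $n$ is exactly $\lceil\log_q|\mathcal{B}_q(n,b)|\rceil$ (Corollary~\ref{cor:red}). Thus $b$ may grow as a power of $\log n$.
\item Perfect lattice codes for a non-cyclic $b$-burst of limited-magnitude errors exist for infinitely many lengths whenever $k_++k_-+1$ is prime (Corollary~\ref{cor:lattice}).
\end{enumerate}

Our proof uses no character sums. Those impose exponentially many conditions in $b$, and so lead to an exponential threshold. Instead, we compute the pattern of a burst by a short algebraic formula, and turn the formula into a tiling by means of the perfect randomization of branching programs, a cryptographic tool of Ishai and Kushilevitz~\cite{IK}.

Section~\ref{sec:prelim} restates the problem as tiling a vector space by paths and cycles, and gives an operation that joins them. Section~\ref{sec:block} tiles the difference of two nested subspaces with two cycles. Section~\ref{sec:complete} uses this to complete an arbitrary partial tiling, and Section~\ref{sec:codes} derives the codes. Section~\ref{sec:disc} contains a summary and open problems.

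\section{Preliminaries}\label{sec:prelim}

Fix $q$ and $b\geq2$, and put
\[
d\eqdef b-1,\qquad L\eqdef 12d,\qquad R\eqdef L(2L+1),\qquad m\eqdef 5L^2,\qquad z\eqdef 12q^3b^3(m+1).
\]
Spaces, dimensions, degrees of fields, and linear independence are over $\F_q$ unless stated otherwise. We identify sets and multisets with their multiplicity functions, so they can be added and subtracted. Constants in $O(\cdot)$ are absolute.

\subsection{Paths, Cycles, and Blocks}

A \emph{path} is a sequence of at least $d$ vectors, and a \emph{cycle} is a cyclic sequence of at least $b$ vectors. Both are called \emph{components}. A \emph{segment} is a run of consecutive entries of a component, and a \emph{window} is a segment of length $b$.

\begin{definition}
A window $(s_0,\dots,s_d)$ contributes the multiset
\[
\{c_0s_0+\dots+c_ds_d : c_i\in\F_q,\ c_0\neq0\}.
\]
For a cycle $X$, let $\Sigma(X)$ be the sum of the contributions of its windows. For a path $X$, add to this sum the $q^d$ linear combinations of its last $d$ entries. A \emph{system} is a finite family of cycles together with at most one path. It \emph{tiles} a set $S$ if the sum of $\Sigma(X)$ over its components equals $S$.
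\end{definition}

If a path $X$ lists the columns of a parity-check matrix, then $\Sigma(X)$ lists the syndromes of all $b$-bursts, sorted by their first nonzero position. So the code is $b$-burst-correcting if and only if $X$ tiles some set, and a path that tiles $\F_q^r$ is a perfect code with redundancy $r$. Similarly, a cycle of length at least $2b-1$ that tiles a set of nonzero vectors gives a code correcting a cyclic $b$-burst. Multiplying entries by nonzero scalars does not change $\Sigma$.

A cycle is \emph{rich} if it has a segment of $R$ linearly independent entries. A path is \emph{rich} if its last $R$ entries are linearly independent.

For subspaces $Z\subsetneq B$, we call $B\setminus Z$ a \emph{shell} with \emph{hole} $Z$ and \emph{thickness} $\dim B-\dim Z$. A \emph{$t$-flat} is a shell of thickness $1$ whose hole has dimension $t$. A linearly independent window therefore contributes a $d$-flat. A \emph{block} is a shell of thickness $m$ or $m+1$ whose hole has dimension at least $z$.

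The following partitions are standard; for the second, compare~\cite{Bu}.

\begin{lemma}\label{lm:part}
\begin{enumerate}
\item A set of nonzero vectors which is invariant under $\F_q^*$, and under translation by a subspace of dimension at least $t$, is a disjoint union of $t$-flats.
\item Let $F$ and $Y$ be extension fields of $\F_q$, let $\iota:F\to Y$ be a linear injection, and let $Z$ be a space. Then $(F\oplus Y\oplus Z)\setminus(Y\oplus Z)$ is the disjoint union of the shells
\[
\Omega_v\eqdef\{(u,\iota(u)v,x): u\in F^*,\ x\in Z\},\qquad v\in Y,
\]
each with hole $Z$ and thickness $\dim F$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
For 1), take the classes $\F_q^*x+U$, where $U$ is a $t$-dimensional subspace of translations. For 2), note that $v\mapsto\iota(u)v$ permutes $Y$ when $u\neq0$.
\end{IEEEproof}

Any nonzero space $Y$ can be given a field structure. If $Y$ is an $F$-vector space, we always make it an extension field of $F$ and take $\iota(u)=u$.

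\subsection{Switching}

Etzion's recursions~\cite{Etz01,Etz26} use parallel copies of a sequence of columns. We shall reconnect such copies in order to join components, much as cycles are joined to form de Bruijn sequences.

\begin{definition}
Let $Y$ be a field of degree at least $3d$. A \emph{bundle} of length $\ell$ in a system is a family of pairwise non-overlapping segments
\[
\sigma_v=\bigl(x_j+\tau(\beta_jv)\bigr)_{j=1}^{\ell},\qquad v\in Y,
\]
where the $x_j$ are vectors, $\tau$ is a linear map from $Y$ to the ambient space, and any $b$ consecutive terms of $\beta_1,\dots,\beta_\ell\in Y$ are linearly independent.
\end{definition}

To \emph{realize} a permutation $\pi$ of a family of segments is to alter entries inside these segments and reconnect them, so that a component entering a segment $\sigma$ leaves through the end of $\pi(\sigma)$, while the total $\Sigma$ of the system stays the same. If $\pi$ cyclically permutes some segments lying on distinct components and fixes the others, then these components are joined into one.

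\begin{lemma}\label{lm:switch}
On a bundle of length at least $3d$, every affine permutation $v\mapsto\gamma v+\delta$ of $Y$ can be realized. Entries are altered only by elements of $\tau(Y)$.
\end{lemma}

\begin{IEEEproof}
We may assume the length is $3d$. Put $\beta'_j=\beta_j$ for $j\leq d$ and $\beta'_j=\gamma\beta_j$ for $j>2d$. Choose $\beta'_{d+1},\dots,\beta'_{2d}$ linearly independent modulo the span of these $2d$ elements. No window meets both outer thirds, so any $b$ consecutive $\beta'_j$ are linearly independent.

After the first third of $\sigma_v$, put the entries $x_j+\tau(\beta'_jv)$, $d<j\leq 2d$, and continue with the last third of $\sigma_{\gamma v+\delta}$. Only windows meeting a middle third are affected, and they lie within the $3d$ positions. Fix the position of such a window and its coefficients $c_j$. Both before and after the change, the combination has the form $\sum c_jx_j+\tau(\alpha v+\alpha')$ with $\alpha\neq0$. As $v$ runs over $Y$, so does $\alpha v+\alpha'$. Hence the total contribution is unchanged.
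\end{IEEEproof}

We also need $3$-cycles. Suppose two affine spaces share exactly one point $o$, and let $\alpha$ and $\alpha'$ be nonzero translations of the first and of the second, each extended by the identity. Following each point shows that
\begin{equation}\label{eq:comm}
\text{applying $\alpha,\alpha',\alpha^{-1},\alpha'^{-1}$ in turn gives a $3$-cycle on $o,\ \alpha^{-1}(o),\ \alpha'^{-1}(o)$.}
\end{equation}

\begin{lemma}\label{lm:three}
Let $(\sigma_v)$ and $(\sigma'_v)$ be bundles of length $L$ which share the segment $\sigma_0=\sigma'_0$ and do not otherwise overlap. Then a $3$-cycle on $\sigma_0,\sigma_1,\sigma'_1$ can be realized.
\end{lemma}

\begin{IEEEproof}
Cut the segments into four quarters of length $3d$. On successive quarters, use Lemma~\ref{lm:switch} to realize the four maps of \eqref{eq:comm}, where $\alpha$ and $\alpha'$ are $v\mapsto v-1$ on the respective bundles.
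\end{IEEEproof}

\section{Tiling a Block with Two Cycles}\label{sec:block}

Let $F$ be the field of degree $\mu\in\{m,m+1\}$, and let $\theta\in F$ be primitive. Under the sequence $(\theta^i)$, many bursts have the same syndrome. We first separate them by a label in $F$. The label is not linear in the burst, so it cannot serve as a parity check. We then construct many linear parity checks whose values on a given burst fill exactly the level set of a polynomial, the level being the label.

\subsection{Labeling the Bursts}

Write $F=A\oplus\langle\omega_1,\dots,\omega_d\rangle$ with $\dim A=\mu-d$. Let $(a_j)_{j\in\Z}$ have period $|A|$ and list all of $A$ in each period. Put
\[
T\eqdef|A|\cdot\frac{q^\mu-1}{q-1}.
\]
For a nonzero $b$-burst $\vc\in\F_q^{\Z}$ that starts (has its first nonzero entry) at position $j$, define
\[
u(\vc)\eqdef\sum_ic_i\theta^i,\qquad
\lambda(\vc)\eqdef a_j+\sum_{i=1}^d\frac{c_{j+i}}{c_j}\,\omega_i,\qquad
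\vx(\vc)\eqdef\Bigl(\frac{c_i\theta^i}{u(\vc)}\Bigr)_{i\in\Z}.
\]
Here $u(\vc)\neq0$ since $\mu\geq b$, and the entries of $\vx(\vc)$ sum to $1$.

\begin{lemma}\label{lm:label}
The map $\vc\mapsto(u(\vc),\lambda(\vc))$ is a bijection from the nonzero $b$-bursts starting in $[0,T-1]$ onto $F^*\times F$.
\end{lemma}

\begin{IEEEproof}
The label $\lambda$ determines $j$ modulo $|A|$ and the ratios $c_{j+i}/c_j$. Then $u$ determines $c_j\theta^j$, and hence $j$ modulo $(q^\mu-1)/(q-1)$. The two moduli are coprime, so $j$, and then $c_j$, are determined. Both sets have $T(q-1)q^d=(q^\mu-1)q^\mu$ elements.
\end{IEEEproof}

\begin{lemma}\label{lm:formula}
Let $k\eqdef q(b+1)$. For each $j\in\Z$ there are $F$-linear forms $\ell_{j,1},\dots,\ell_{j,k}$ in the variables $x_{j-d},\dots,x_{j+d}$ such that, for every nonzero $b$-burst $\vc$,
\[
\prod_{h=1}^k\ell_{j,h}(\vx(\vc))=
\begin{cases}
\lambda(\vc)&\text{if $\vc$ starts at $j$,}\\
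0&\text{otherwise.}
\end{cases}
\]
Up to a shift of the variables, the forms depend only on $j$ modulo $|A|$.
\end{lemma}

\begin{IEEEproof}
Let $y_i=\theta^{-i}x_{j+i}$ for $|i|\leq d$, and let $y=\sum_{|i|\leq d}\theta^{qi}y_i$. Consider
\begin{equation}\label{eq:product}
\bigl(y_0^{q-1}y\bigr)\cdot\prod_{i=1}^d\Bigl(\bigl(y_0^{q-1}-y_{-i}^{q-1}\bigr)y\Bigr)\cdot\Bigl(\bigl(a_jy_0+\textstyle\sum_{i=1}^d\omega_iy_i\bigr)y_0^{q-2}y\Bigr).
\end{equation}
Since $y_0^{q-1}-y_{-i}^{q-1}=\prod_{t\in\F_q^*}(y_0-ty_{-i})$, each of these $b+1$ factors is a product of $q$ linear forms.

Evaluate \eqref{eq:product} at $\vx(\vc)$. If $c_j=0$, the first factor vanishes. Otherwise $\vc$ is supported in $[j-d,j+d]$. With $\eta=\theta^j/u(\vc)$ we then have
\[
y_i=c_{j+i}\eta,\qquad y=\eta\Bigl(\sum_{|i|\leq d}c_{j+i}\theta^i\Bigr)^q=\eta^{1-q}.
\]
The first factor is now $1$. The $i$-th middle factor is $1-c_{j-i}^{q-1}$, so the product of the middle factors is $1$ if $\vc$ starts at $j$, and $0$ if not. The last factor is $a_j+\sum_i\omega_ic_{j+i}/c_j$.
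\end{IEEEproof}

\subsection{From Labels to Cycles}

Let $J$ be the space of strictly upper triangular matrices over $F$ with rows and columns indexed by $0,\dots,k$. Let $E_{ij}$ denote the matrix units and $e_i$ the unit vectors. The set $\cG\eqdef I+J$ is both a group and an affine space over $F$. Define
\[
g(M)\eqdef(M^{-1})_{0k},\qquad
\cP\eqdef\{P\in\cG:Pe_k=e_k\},\qquad
\cQ\eqdef\Bigl\{I+\sum_{0<i<k}t_iE_{ik}:t_i\in F\Bigr\}.
\]
For $M\in\cG$ and $t_h,\nu\in F$ we have
\begin{equation}\label{eq:g}
g\Bigl(I-\sum_{h=1}^kt_hE_{h-1,h}\Bigr)=\prod_{h=1}^kt_h,\qquad g(M-\nu E_{0k})=g(M)+\nu.
\end{equation}
The next lemma is a form of the randomization of Ishai and Kushilevitz~\cite{IK}. We include its short proof.

\begin{lemma}\label{lm:IK}
For each $M\in\cG$, the map $(P,Q)\mapsto PMQ$ is a bijection from $\cP\times\cQ$ onto $\{M'\in\cG:g(M')=g(M)\}$.
\end{lemma}

\begin{IEEEproof}
The matrix $P=M'Q^{-1}M^{-1}$ lies in $\cP$ if and only if $QM'^{-1}e_k=M^{-1}e_k$. Both $M'^{-1}e_k$ and $M^{-1}e_k$ have last coordinate $1$, so $Q$ acts on the former by adding $t_i$ to coordinate $i$, for $0<i<k$. A suitable $Q$ thus exists exactly when their coordinates numbered $0$ agree, and it is then unique.
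\end{IEEEproof}

\begin{proposition}\label{pr:block}
Every block $B\setminus Z$ is tiled by two cycles. Given two sequences in $B$ whose entries together are linearly independent modulo $Z$, we may require them to be segments of the first and of the second cycle, respectively. In particular, both cycles may be taken rich.
\end{proposition}

\begin{IEEEproof}
Let $\mu$ be the thickness, and let $N$ be the power of $q$ with $5b\leq N<5bq$. Since $\mu\geq720d^2$, we have
\begin{equation}\label{eq:room}
20N(N+1)\leq500q^2b^2\leq q^{2b+11}\leq|A|\leq T,
\end{equation}
and in particular $N$ divides $|A|$. Also $N\dim_FJ+1\leq Nk^2+1\leq12q^3b^3$. Hence we may identify $B=F\oplus Z$ and $Z=J^N\oplus Y$, where $Y$ is a field of degree at least $\mu$. Fix a linear injection $\iota:F\to Y$.

\textbf{Step 1: A tiling by many cycles.} Index the slots of $\cG^N$ by $t\in\Z_N$. Put $\vI=(I,\dots,I)$ and $\Gamma(\vM)=\sum_tg(M_t)$. For finitely supported $\vx\in F^{\Z}$, define $\vM(\vx)\in\cG^N$ by
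\[
\vM(\vx)_t\eqdef I-\sum_{j\equiv t\ (\mathrm{mod}\ N)}\ \sum_{h=1}^k\ell_{j,h}(\vx)E_{h-1,h}.
\]
This is an $F$-affine function of $\vx$. The positions within distance $d$ of the support of a burst lie in an interval of $3d+1\leq N$ integers. So for $\vx=\vx(\vc)$, at most one $j$ contributes to each slot, and \eqref{eq:g} and Lemma~\ref{lm:formula} give
\begin{equation}\label{eq:Gamma}
\Gamma\bigl(\vM(\vx(\vc))\bigr)=\lambda(\vc).
\end{equation}

Let
\[
W\eqdef\cP^N\times\cQ^N\times\Bigl\{\nu\in F^N:\sum_t\nu_t=0\Bigr\}\times Y.
\]
For $w=((P_t),(Q_t),\nu,v)\in W$, let $\Phi_w$ be the $F$-affine map $(M_t)_t\mapsto(P_tM_tQ_t-\nu_tE_{0k})_t$ of $\cG^N$. For fixed $\vM$, as $((P_t),(Q_t),\nu)$ varies, $\Phi_w(\vM)$ runs exactly once through all $\vM'$ with $\Gamma(\vM')=\Gamma(\vM)$. Indeed, by \eqref{eq:g} and Lemma~\ref{lm:IK}, we must take $\nu_t=g(M'_t)-g(M_t)$, and then there is a unique choice of $P_t$ and $Q_t$.

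Let $\vM_i$ be the value of $\vM(\cdot)$ at the $i$-th unit vector, and define
\[
s_i(w)\eqdef\bigl(\theta^i,\ \theta^i(\Phi_w(\vM_i)-\vI),\ \iota(\theta^i)v\bigr)\in B,\qquad i\in\Z.
\]
Since the entries of $\vx(\vc)$ sum to $1$, a nonzero burst $\vc$ with $u=u(\vc)$ has syndrome
\[
\sum_ic_is_i(w)=\Bigl(u,\ u\bigl(\Phi_w(\vM(\vx(\vc)))-\vI\bigr),\ \iota(u)v\Bigr).
\]
Every vector of $B\setminus Z$ is uniquely of the form $(u,u(\vM'-\vI),y)$ with $u\neq0$ and $\vM'\in\cG^N$. By \eqref{eq:Gamma}, it is the syndrome of $\vc$ for some $w$ if and only if $(u(\vc),\lambda(\vc))=(u,\Gamma(\vM'))$, and then $w$ is unique. By Lemma~\ref{lm:label}, exactly one burst starting in $[0,T-1]$ qualifies. Finally, $\vM_i$ has period $|A|$, so $s_{i+T}(w)=\theta^Ts_i(w)$, where $\theta^T\in\F_q^*$. Hence the cycles
\[
C_w\eqdef(s_0(w),\dots,s_{T-1}(w)),\qquad w\in W,
\]
tile $B\setminus Z$.

\textbf{Step 2: Finding bundles.} Identify $P$ with $P-I$ and $Q$ with $Q-I$. Then $W=Y_1\times\dots\times Y_{2N+2}$, where the last factor is $Y$ and the others are nonzero $F$-vector spaces, regarded as fields. A \emph{line} in $W$ is obtained by fixing all coordinates but one. A \emph{move} is a permutation of $W$ which, for one direction, acts on each line in that direction by an affine permutation that may depend on the line.

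Every interval of $2N$ positions contains $3d$ consecutive positions $i$ at which slot $t$ of $\vM_i$ equals $I$, because $N-(2d+1)\geq3d$. On these positions, slot $t$ of $s_i(w)$ is $\theta^i(P_tQ_t-\nu_tE_{0k}-I)$. So the cycles $C_w$ along a line in direction $P_t$ form a bundle there, with $\beta_i=\theta^i$ and with $\tau(X)=XQ_t$ placed in slot $t$. For direction $Q_t$, take $\tau(X)=P_tX$. Lines in directions $\nu$ and $v$ give bundles on any positions, with $\beta_i=\theta^i$ and $\beta_i=\iota(\theta^i)$, respectively. In all cases $\tau$ maps into $Z$.

By Lemma~\ref{lm:switch}, any move can therefore be realized within any interval of $2N$ positions. By \eqref{eq:room}, any $5(2N+2)$ moves can be realized one after another. The cycles of the resulting tiling correspond to the orbits of the composition of the moves.

\textbf{Step 3: Joining the cycles.} We show by induction on $i$ that some composition of at most $5i$ moves on $Y_1\times\dots\times Y_i$ has just two orbits, $\{0\}$ and its complement. For $i=1$, multiply by a primitive element.

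Suppose $\pi$ is such a composition on $W'=Y_1\times\dots\times Y_{i-1}$, and put $w_0=(1,0,\dots,0)\in W'$. The same moves give $\pi\times\mathrm{id}$ on $W'\times Y_i$. Follow them by the move that multiplies the last coordinate by a primitive element on the two lines $\{0\}\times Y_i$ and $\{w_0\}\times Y_i$, and fixes everything else. The orbits are now
\[
\{(0,0)\},\qquad\{0\}\times Y_i^*,\qquad(W'\setminus\{0\})\times\{0\},\qquad(W'\setminus\{0\})\times Y_i^*.
\]
Apply \eqref{eq:comm} to the lines through $(w_0,1)$ in directions $1$ and $i$. These four moves give a $3$-cycle on $(0,1)$, $(w_0,0)$, $(w_0,1)$, which joins the last three orbits. This completes the induction, and so two cycles tile $B\setminus Z$.

Entries were altered only by vectors of $Z$, so each of the two cycles has a segment congruent to $(1,\theta,\dots,\theta^{\mu-1})$ modulo $Z$. Using disjoint ranges of exponents, choose one segment on each cycle, of the prescribed lengths. Together they are independent modulo $Z$, so a linear automorphism of $B$ that preserves $Z$ carries them to the prescribed sequences. The last claim follows since $2R\leq m$.
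\end{IEEEproof}

\section{Completing a Partial Tiling}\label{sec:complete}

Call a set $S$ \emph{admissible} if it is the disjoint union of a $d$-dimensional subspace and some $d$-flats. Any set tiled by a path is admissible, since each window of such a path is linearly independent. We show that, in a larger space, the complement of an admissible set is tiled by two cycles. We first tile it with many cycles, and then join them.

\subsection{From Signed Tilings to Tilings}

We begin by allowing negative coefficients. This approach comes from design theory~\cite{GJ,Wil}. Removing unwanted multiplicities by passing to a higher dimension is in the spirit of~\cite{GLT}.

\begin{lemma}\label{lm:signed}
Every $d$-flat $\Delta=B\setminus H$ is a sum of $8(b+1)$ terms $\pm\Sigma(C)$, where each $C$ is a cycle in $B$ with length in $[R,z]$.
\end{lemma}

\begin{IEEEproof}
If the entries of a cycle $C$ of length $b$ form a basis of $B$, with dual basis $f_1,\dots,f_b$, then $\Sigma(C)=\sum_i(B\setminus\ker f_i)$. Given nonzero functionals $f$ and $f'$, choose $x\in B$ outside both kernels. A basis of the functionals vanishing at $x$ extends both $f$ and $f'$ to bases. Hence the difference of any two $d$-flats in $B$ has the form $\Sigma(C)-\Sigma(C')$.

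Let $e_1,\dots,e_b$ be a basis of $B$. All windows of the cycles $C_1=(e_1,\dots,e_b,\sum e_i)$ and $C_2=(e_1,\dots,e_b)$ are bases. Let their contributions be the flats $\Delta_i$ and $\Delta'_i$, respectively. Then
\[
\Delta=\Sigma(C_1)-\Sigma(C_2)+\sum_{i=1}^{b+1}(\Delta-\Delta_i)-\sum_{i=1}^{b}(\Delta-\Delta'_i),
\]
which expresses $\Delta$ by $4(b+1)$ cycles of length $b$ or $b+1$. Write each of them as its $(R+1)$-fold repetition minus its $R$-fold repetition, and note that $(R+1)(b+1)\leq z$.
\end{IEEEproof}

Let $K=\F_q(\zeta)$ be the field of degree $z$. A \emph{cell} of $K^s$ is the set of all vectors with a given support. We identify the cells with the vertices of the cube $\{0,1\}^s$.

\begin{lemma}\label{lm:cube}
Let $A_1,\dots,A_t$ and $A'_1,\dots,A'_{t'}$ be $\F_q^*$-invariant subsets of a space $V$, with $\sum A_i=\sum A'_j$ and $0\in A_1$. Suppose $t,t'\leq2^{h-1}$. Then there are distinct cells $D_1,\dots,D_t,D'_1,\dots,D'_{t'}$ of $K^{2h+2}$, with $D_1=\{0\}$, such that the complement of
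\[
\bigcup_i(A_i\times D_i)\ \cup\ \bigcup_j(A'_j\times D'_j)
\]
in $V\oplus K^{2h+2}$ is a disjoint union of $z$-flats.
\end{lemma}

\begin{IEEEproof}
Let $\alpha_1=0,\alpha_2,\dots$ be the even-weight words in $\{0,1\}^h$. Split the coordinates of the cube into groups of sizes $1,1,h,h$, and take $D_i=(0,0,\alpha_i,0)$ and $D'_j=(0,1,0,\alpha_j)$.

Fix an orbit $\F_q^*x\subseteq V$, possibly $\{0\}$. Delete from the cube each $D_i$ with $x\in A_i$ and each $D'_j$ with $x\in A'_j$. We claim that what remains has a perfect matching. Equally many vertices of the two kinds were deleted, so we can pair them. Join a pair $D_i,D'_j$ by the walk that switches on the bits of $\alpha_j$, then flips the second coordinate, and then switches off the bits of $\alpha_i$. It has an even number of vertices, all distinct. Different walks are disjoint, since a vertex displays $\alpha_i$ if its second coordinate is $0$, and $\alpha_j$ if it is $1$. Match the interior vertices of each walk along the walk. Match all the vertices of its parallel copy with first coordinate $1$ along that copy. Match the remaining vertices across the first coordinate. This proves the claim.

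The complement in the statement is thus partitioned into sets $\F_q^*x\times(D\cup D')$ with $D$ and $D'$ adjacent. Such a set is invariant under $\F_q^*$ and under translation by the copy of $K$ in the coordinate where $D$ and $D'$ differ. It does not contain $0$, because $0\in A_1\times D_1$. Now apply Lemma~\ref{lm:part}.
\end{IEEEproof}

\begin{proposition}\label{pr:even}
Let $S\subseteq V_0$ be admissible, where $r_0\eqdef\dim V_0\geq z+3m$. Then there is a space $V\supseteq V_0$ of dimension $O(zr_0\log q)$ such that $V\setminus S$ is tiled by an even number of rich cycles.
\end{proposition}

\begin{IEEEproof}
Let $H$ be the $d$-dimensional subspace in the decomposition of $S$. Both $V_0\setminus H$ and $S\setminus H$ are disjoint unions of $d$-flats. So by Lemma~\ref{lm:signed},
\[
X\eqdef V_0\setminus S=\sum_i\epsilon_i\Sigma(C_i),\qquad\epsilon_i=\pm1,
\]
where the number of terms is even and at most $16(b+1)q^{r_0}$.

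For a cycle $C=(s_0,\dots,s_{\ell-1})$ with $R\leq\ell\leq z$, and a nonzero vector $v$ of a $K$-vector space, let $C^v$ be the cycle with entries $(s_j,\zeta^jv)$. These entries are linearly independent, so $C^v$ is rich and $\Sigma(C^v)$ is a set. If $D$ is a $K^*$-invariant set of nonzero vectors, then
\begin{equation}\label{eq:lift}
\sum_{v\in D}\Sigma(C^v)=\Sigma(C)\times D,
\end{equation}
since each nontrivial combination of $1,\zeta,\dots,\zeta^{\ell-1}$ permutes $D$. In $V_1\eqdef V_0\oplus K$ we have $S+X\times K=V_0+X\times K^*$. By \eqref{eq:lift}, this becomes
\[
S+X\times K+\sum_{i:\,\epsilon_i=-1}\ \sum_{v\in K^*}\Sigma(C_i^v)=V_0+\sum_{i:\,\epsilon_i=1}\ \sum_{v\in K^*}\Sigma(C_i^v).
\]

Apply Lemma~\ref{lm:cube} to this identity with $A_1=S$ and $h=O(r_0\log q)$, and put $V_2=V_1\oplus K^{2h+2}$. Every term other than $S$ is multiplied by a cell $D\neq\{0\}$. The sets $(X\times K)\times D$ and $V_0\times D$ are disjoint unions of $z$-flats, by Lemma~\ref{lm:part}. By \eqref{eq:lift}, each set $\Sigma(C_i^v)\times D$ is tiled by $|D|$ rich cycles. Here $|D|$ is a positive power of $q^z-1$, so all these numbers have the same parity, and there is an even number of them. Thus $V_2\setminus S$ is the disjoint union of some $z$-flats and of a set tiled by an even number of rich cycles.

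It remains to absorb the flats into blocks. Let $F$ have degree $m$, and put $V=F^f\oplus V_2$ with $f=\lceil(\dim V_2)/m\rceil+1$. Then $V\setminus V_2$ is the disjoint union of the blocks $(E\oplus V_2)\setminus V_2$, where $E$ runs over the one-dimensional $F$-subspaces of $F^f$. There are at least $|V_2|$ of these, so each flat $B\setminus U$ can be given its own $E$. A complement of $B$ in $V_2$ has dimension at least $m$, so Lemma~\ref{lm:part} splits the block of $E$ into blocks with hole $B$, one of which is $(E\oplus B)\setminus B$. Its union with the flat is $(E\oplus B)\setminus U$, a block of thickness $m+1$. Finally, tile every block with two rich cycles by Proposition~\ref{pr:block}.
\end{IEEEproof}

\subsection{Joining the Components}

The next proposition uses a block to join components that lie in its hole.

\begin{proposition}\label{pr:join}
Let $\Omega=B\setminus Z$ be a block of thickness $m$ with $\dim Z\geq z+3m$, and let $t\in\{2,3\}$. Let $X_1,\dots,X_t$ be rich components that tile a set $S\subseteq Z$, where $X_1$ and $X_2$ are cycles. Let $\vp_1,\vp_2$ be sequences of length $R+L$ in $B$ whose entries together are linearly independent modulo $Z$.
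\begin{enumerate}
\item If $t=2$, then $S\cup\Omega$ is tiled by two cycles, containing $\vp_1$ and $\vp_2$, respectively, as segments.
\item If $t=3$, then $S\cup\Omega$ is tiled by one component. It is a rich cycle if $X_3$ is a cycle. If $X_3$ is a path, it is a path that begins with all but the last $R$ entries of $X_3$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
Cut the $R$ independent entries of $X_i$ into $2L+1$ segments of length $L$. A subspace of dimension at most $2L$ meets the span of at least one of them trivially. So we can successively choose one such segment $\sigma_i$ in each $X_i$, with all $tL$ entries independent.

Let $F$ have degree $m$, let $F_0=\F_q(\vartheta)$ be its subfield of degree $L$, and write $F=F_0(\xi)$. The elements $\xi^h\vartheta^j$, with $0\leq h<5L$ and $0\leq j<L$, form a basis of $F$. At least $2(R+L)$ of them have $h\geq4$. Hence we may identify $B=F\oplus F^t\oplus Z'$ and $Z=F^t\oplus Z'$ so that, omitting the zero coordinate in $Z'$,
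\begin{itemize}
\item $\sigma_i=(\vartheta^j(0,e_i))_{0\leq j<L}$, where $e_i$ is the $i$-th unit vector of $F^t$;
\item the entries of $\vp_1$ and $\vp_2$ are distinct vectors $(\xi^h\vartheta^j,0)$ with $h\geq4$.
\end{itemize}

Split $\Omega$ into the blocks $\Omega_v$, $v\in F^t$, with hole $Z'$, as in Lemma~\ref{lm:part}. Tile $\Omega_v$ with cycles $C_{v,1}$ and $C_{v,2}$, prescribing the following segments, in which $0\leq j<L$.
\begin{itemize}
\item Each $C_{v,\epsilon}$ contains $(\xi^{1+\epsilon}\vartheta^j(1,v))_j$.
\item The cycle $C_{0,\epsilon}$ contains $\vp_\epsilon$.
\item For $i\leq t$ and $a\in F_0^*\cup\xi F_0^*$, the cycle $C_{e_i/a,\epsilon}$ contains $\sigma_{i,a}\eqdef(\vartheta^j(a,e_i))_j$. For $i\leq 2$ we take $\epsilon=i$. For $i=3$ we take $\epsilon=1$ if $a\in F_0$, and $\epsilon=2$ otherwise.
\end{itemize}
The indices $e_i/a$ are distinct and nonzero. So, within one block, the first coordinates of the prescribed entries are linearly independent. Proposition~\ref{pr:block} therefore applies, after concatenating the segments prescribed for each cycle.

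For each $\epsilon$, the segments of the first kind form a bundle indexed by the field $F^t$. Realize on it $v\mapsto\gamma(v-e_\epsilon)+e_\epsilon$ with $\gamma$ primitive. This joins all $C_{v,\epsilon}$ with $v\neq e_\epsilon$ into one cycle $C_\epsilon$, which contains $\vp_\epsilon$.

Put $\sigma_{i,0}=\sigma_i$. The bundles $(\sigma_{i,a})_{a\in F_0}$ and $(\sigma_{i,\xi a})_{a\in F_0}$ share only $\sigma_i$, so Lemma~\ref{lm:three} realizes a $3$-cycle on $\sigma_i,\sigma_{i,1},\sigma_{i,\xi}$. For $i=1,2$, these segments lie on $X_i$, $C_{e_i,i}$, and $C_i$, which are thereby joined. This proves 1). For $i=3$, they lie on $X_3$ and on the two cycles just formed, so one component remains. It contains $\vp_1$, and $X_3$ was altered only inside $\sigma_3$. This proves 2).
\end{IEEEproof}

\begin{theorem}\label{th:complete}
There is an absolute constant $\kappa_0$ with the following property. Let $S\subseteq V_0$ be admissible, with $r_0=\dim V_0\geq z+3m$. If $V\supseteq V_0$ has dimension at least $\kappa_0zr_0\log q$, then $V\setminus S$ is tiled by two rich cycles.
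\end{theorem}

\begin{IEEEproof}
Let $V'$ be the space given by Proposition~\ref{pr:even}, and group the cycles tiling $V'\setminus S$ into pairs. Let $F$ have degree $m$, and put $f=\lceil(\dim V')/m\rceil$, $Y=F^f$, and $V''=F\oplus Y\oplus V'$. Split $V''\setminus(Y\oplus V')$ into the blocks $\Omega_v$, $v\in Y$, with hole $V'$. Since $|Y|\geq|V'|$, each pair can be assigned its own block.

Choose linearly independent $\beta_{\epsilon,j}\in F$, for $\epsilon\in\{1,2\}$ and $1\leq j\leq R+L$, and put $\vp_{v,\epsilon}=((\beta_{\epsilon,j},\beta_{\epsilon,j}v,0))_j$. Apply Proposition~\ref{pr:join} to each block that has a pair, and Proposition~\ref{pr:block} to the others. For every $v$ we obtain two cycles, containing $\vp_{v,1}$ and $\vp_{v,2}$. For each $\epsilon$, the first $L$ entries of the $\vp_{v,\epsilon}$ form a bundle. Realizing multiplication by a primitive element of $Y$ on both bundles leaves four cycles, which are rich because of the last $R$ entries of the $\vp_{v,\epsilon}$. The remaining set $(Y\oplus V')\setminus V'$ is a union of $f$ nested blocks. Hence $V''\setminus S$ is tiled by $2f+4$ rich cycles.

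Adding $m$ dimensions and applying Proposition~\ref{pr:join} with $t=3$ lowers the number of rich cycles by two. After $f+1$ such steps, two rich cycles remain, and the dimension is still $O(zr_0\log q)$.

From here we can raise the dimension by $2m$ or by $2m+1$ and keep two rich cycles: add a block of thickness $m$ or $m+1$, tiled by two more, and then take one step as above. Every integer that is at least $4m^2$ is a non-negative integer combination of $2m$ and $2m+1$. Since $4m^2\leq zr_0$, the theorem follows.
\end{IEEEproof}

\section{Perfect $b$-Burst-Correcting Codes}\label{sec:codes}

Below, $\kappa$ is a sufficiently large absolute constant.

\begin{theorem}\label{th:main}
Let $q$ be a prime power and $b\geq2$.
\begin{enumerate}
\item For every $r\geq\kappa q^7b^{10}$, there is a perfect linear $b$-burst-correcting code over $\F_q$ with redundancy $r$ and length $(q^{r-b+1}-1)/(q-1)+b-1$.
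\item Let $\mathcal{C}$ be a linear $b$-burst-correcting code over $\F_q$ with redundancy $\rho$. For every $r\geq\kappa q^4b^5(\rho+q^3b^5)$, there is such a perfect code with redundancy $r$ from which $\mathcal{C}$ is obtained by shortening on a final interval of positions.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
For 2), start with the columns of a parity-check matrix of $\mathcal{C}$ in $\F_q^\rho$. For 1), start with the empty sequence and $\rho=0$. Embed $\F_q^\rho$ in a space $V_0$ of dimension $r_0=\rho+z+3m$, and append $R$ vectors that are linearly independent modulo $\F_q^\rho$. The result is a rich path $X$. Two bursts with the same syndrome agree on the new positions, by independence, and then on the old ones, since $\mathcal{C}$ corrects a burst. So $X$ tiles an admissible set $S$.

Since $z=O(q^3b^5)$, we have $r-m\geq\kappa_0zr_0\log q$. By Theorem~\ref{th:complete}, $X$ and two rich cycles tile a space $Z$ of dimension $r-m$. Embed $Z$ in $\F_q^r$, and apply Proposition~\ref{pr:join} with $X_3=X$ and $\Omega=\F_q^r\setminus Z$. We obtain a single path that tiles $\F_q^r$ and begins with the given columns. Its code is perfect, and the codewords supported on the initial positions form $\mathcal{C}$.
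\end{IEEEproof}

\begin{theorem}\label{th:cyclic}
For every $r\geq\kappa q^7b^{10}$, there is a linear code over $\F_q$ with redundancy $r$ and length $(q^{r-b+1}-1)/(q-1)$ which corrects a single cyclic $b$-burst.
\end{theorem}

\begin{IEEEproof}
In a space of dimension $z+3m$, take a cycle $X$ of $R$ independent vectors and a $d$-dimensional subspace $H$ meeting their span trivially. Then $H\cup\Sigma(X)$ is admissible. The previous proof, applied to this set with $X_3=X$, gives one cycle that tiles $\F_q^r\setminus H$. Its entries span $\F_q^r$, and its length is $(q^r-q^d)/((q-1)q^d)$.
\end{IEEEproof}

Unlike the codes of~\cite{AMOT,Abd}, these codes are not claimed to be invariant under cyclic shifts.

\begin{corollary}\label{cor:red}
Suppose $\log_qn\geq\kappa q^7b^{10}$. The least redundancy of a linear $b$-burst-correcting code in $\F_q^n$ is
\[
b-1+\bigl\lceil\log_q\bigl((q-1)(n-b+1)+1\bigr)\bigr\rceil.
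\]
A perfect $b$-burst-correcting code in $\F_q^n$, linear or not, exists if and only if $(q-1)(n-b+1)+1$ is a power of $q$.
\end{corollary}

\begin{IEEEproof}
The displayed integer $r$ is a lower bound by \eqref{eq:ball}, and $r\geq\log_qn$. The perfect code with redundancy $r$ has length at least $n$, and we shorten it to length $n$. This also proves sufficiency in the second claim. Conversely, if a perfect code exists, then \eqref{eq:ball} divides $q^n$. So $(q-1)(n-b+1)+1=p^a$, where $p$ is the characteristic. Since $q-1$ divides $p^a-1$, this is a power of $q$.
\end{IEEEproof}

We return to the setting of~\cite{WS}. Let $\mathcal{E}(n,b,k_+,k_-)$ be the set of non-cyclic $b$-bursts in $\Z^n$ with entries in $[-k_-,k_+]$.

\begin{corollary}\label{cor:lattice}
Let $p=k_++k_-+1$ be prime, $r\geq\kappa p^7b^{10}$, and $n=(p^{r-b+1}-1)/(p-1)+b-1$. Then $\mathcal{E}(n,b,k_+,k_-)$ tiles $\Z^n$ by a lattice containing $p\Z^n$.
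\end{corollary}

\begin{IEEEproof}
Reduction modulo $p$ maps $\mathcal{E}(n,b,k_+,k_-)$ bijectively onto $\mathcal{B}_p(n,b)$. As in~\cite{WS}, take the preimage of a perfect linear code, here that of Theorem~\ref{th:main}.
\end{IEEEproof}

\section{Discussion}\label{sec:disc}

We have shown that, over a finite field, the ball-packing condition is the only obstruction to a sufficiently long perfect burst-correcting code. Table~\ref{tab:summary} compares the results with earlier ones.

\begin{table}[h]
\centering
\caption{Linear codes attaining the length bounds}\label{tab:summary}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cclcl}
\hline\hline
$q$ & $b$ & Redundancy & Bound & Source\\
\hline
$2$ & $2$ & all $r\geq5$ & \eqref{eq:perfect} & \cite{Etz01}\\
$3$ & $2$ & all $r\geq5$ & \eqref{eq:perfect} & \cite{Etz26}\\
any & any & all $r\geq\kappa q^7b^{10}$ & \eqref{eq:perfect} & Theorem~\ref{th:main}\\
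\hline
$2$ & any & infinitely many $r$ & \eqref{eq:abramson} & \cite{AMOT}\\
any & restricted & infinitely many $r$ & \eqref{eq:abramson} & \cite{Abd}\\
any & any & all $r\geq\kappa q^7b^{10}$ & \eqref{eq:abramson} & Theorem~\ref{th:cyclic}\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Smaller Redundancy}

We did not optimize the constant or the exponents. Our codes are far too long for a computer search, so they are consistent with the search reported in~\cite{Etz26}. The Reiger bound~\cite{Rei} requires $r\geq2b$ when $n\geq2b$. For fixed $q$, the redundancy from which perfect codes always exist therefore lies between linear in $b$ and $O(b^{10})$. Its true order is open, as is whether it can be bounded independently of $q$. The smallest perfect codes with $(q,b)=(2,3)$ and $(4,2)$ are also unknown.

\subsection{Other Alphabets}

Our arguments use the field structure throughout. They say nothing about perfect burst-correcting codes over an alphabet whose size is not a prime power. For $b=1$, this is the long-standing problem of perfect single-error-correcting codes over such alphabets.

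\end{document}
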